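\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\GS}{\mathcal{GS}}
\newcommand{\U}{\mathcal{U}}
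\newcommand{\EE}{\mathcal{E}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cz}{\mathtt{c}_0}

\begin{document}

\title{Weak semi-greedy Markushevich bases for arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every weak weight-semi-greedy Markushevich basis of a Banach space is weight-almost greedy, whatever the weight. This settles the case of null nonsummable weights, left open by Berasategui and Lassalle. The result holds for arbitrary weights on sets, with no additivity or monotonicity; in that setting it was known for Schauder bases and structured weights. Our estimates are explicit, and their dependence on the semi-greedy constant and on a separation constant of the basis is of optimal order. We also show that a weak weight-semi-greedy minimal system that is not total becomes weight-almost greedy after taking the quotient by a line.
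\end{abstract}

\maketitle

\section{Introduction and background}

Throughout, $\X$ is an infinite dimensional Banach space over $\KK=\mathbb R$ or $\mathbb C$. By a \emph{system} we mean a sequence $\B=(\xx_i)_{i\in\N}$ that spans a dense subspace of $\X$ and has biorthogonal functionals $\B^*=(\xx_i^*)_{i\in\N}$, with
\[
\lambda:=\sup_i\|\xx_i\|<\infty,\qquad \lambda':=\sup_i\|\xx_i^*\|<\infty .
\]
A system is a \emph{Markushevich basis}, or just a \emph{basis}, if it is total, that is, if $0$ is the only vector annihilated by all the $\xx_i^*$. For $S\subset\N$, let $\X_S$ be the linear span of $\{\xx_i:i\in S\}$, with no closure taken. For finite $A$, let $P_A(x)=\sum_{i\in A}\xx_i^*(x)\xx_i$.

Given $0<t\le1$, a finite set $A$ is \emph{$t$-greedy} for $x\in\X$ if
\[
|\xx_i^*(x)|\ge t|\xx_j^*(x)|,\qquad\forall i\in A,\ \forall j\notin A .
\]
We write $\G(x,t)$ for the family of these sets, the empty one included, and $\G(x,m,t)$ for those of cardinality $m$. For $t=1$ we speak of \emph{greedy sets}. Following Konyagin and Temlyakov \cite{KT}, $\B$ is \emph{quasi-greedy} if $\|P_A(x)\|\le K\|x\|$ for some $K$, all $x$ and all $A\in\G(x,1)$. It is \emph{almost greedy} \cite{DKKT} if, for such $A$, the error $\|x-P_A(x)\|$ is at most a constant times the error of any projection on $|A|$ coordinates. It is \emph{semi-greedy} \cite{DKK} if $\dist(x,\X_A)$ is at most a constant times the error of any approximation with $|A|$ terms.

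Dilworth, Kalton and Kutzarova \cite{DKK} proved that almost greedy bases are semi-greedy, and obtained the converse for Schauder bases of spaces with finite cotype. Bern\'a \cite{B19} dispensed with the cotype, and Berasategui and Lassalle \cite{BL1} extended the equivalence to Markushevich bases. Totality is needed \cite[Example 4.5]{BL1}. So is local convexity, by a recent example of Bern\'a \cite{B26}.

In the weighted theory, which goes back to \cite{KPT}, the cardinality of a set $A$ is replaced by $w(A)=\sum_{i\in A}w_i$, where $\w=(w_i)_{i\in\N}$ is a sequence of positive numbers. For Schauder bases, the weighted equivalence is due to Dilworth, Kutzarova, Temlyakov and Wallis \cite{DKTW} under finite cotype, and to Bern\'a \cite{B20} in general. To our knowledge, the strongest results beyond these are the following.
\begin{itemize}
\item Berasategui and Lassalle \cite[Theorems 3.22 and 3.23]{BL2} proved that a weak $\w$-semi-greedy Markushevich basis is $\w$-almost greedy if $\w\notin\cz$. For $\w\in\cz\setminus\ell_1$ they proved it under an additional separation hypothesis, which holds when $\B^*$ spans a norming subspace. (For $\w\in\ell_1$, the basis is equivalent to the unit vector basis of $\cz$.) They asked whether that hypothesis can be removed \cite[Question 1]{BL2}.
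\item Chu \cite[Theorem 4.2]{Chu} considered weights defined directly on sets. He proved the equivalence for Schauder bases and \emph{structured} weights, which are subject to conditions relating the weight of a set to the weights of its points.
\end{itemize}

Our main result, Theorem~\ref{thm:main}, removes all of these restrictions: \emph{for every weight on sets $\omega$, every weak $\omega$-semi-greedy Markushevich basis is $\omega$-almost greedy}. In particular, Question~1 of \cite{BL2} has a positive answer. So does Question~3 of that paper, on equivalent weights, and we obtain bounds of the kind requested in its Question~2. For a normalized basis with normalized dual basis and semi-greedy constant $C$, our bound for the almost greedy constant is $17MC^2$, where $M$ is a separation constant of the basis. We show that the order $MC^2$ cannot be improved for any bounded nonsummable $\w$.

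As in \cite{DKK,B19,BL1,BL2}, we test the semi-greedy property on vectors to which a distant block has been added. The difficulty is to discard the Chebyshev correction on that block afterwards. In \cite{BL1,BL2} this is done by passing to a separating subsequence of the basis, but if $\w\in\cz$ that subsequence may have too little weight to be of use. The new ingredient is to compare the \emph{ratios} $x^*(\xx_i)/y^*(\xx_i)$ along an ultrafilter. This shows that the functionals that hardly see distant blocks form a subspace of codimension at most one, for every free ultrafilter. We may then choose the ultrafilter so that all its members carry enough weight.

Section~\ref{sec:sep} contains this separation property, and Section~\ref{sec:main} the main theorem and its consequences. Section~\ref{sec:asg} deals with almost semi-greedy bases, and Section~\ref{sec:nontotal} with systems that are not total. The examples are in Section~\ref{sec:ex}, and we close with a question.

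We write $\N^{<\infty}$ for the family of finite subsets of $\N$, $\supp(x)=\{i:\xx_i^*(x)\ne0\}$ and $\|x\|_\infty=\sup_i|\xx_i^*(x)|$. Note that $\|x\|_\infty\le\lambda'\|x\|$ and that $\xx_i^*(x)\to0$. For $A\in\N^{<\infty}$, $\EE_A$ is the set of families $(\varepsilon_i)_{i\in A}$ of unimodular scalars, $\1_{\varepsilon,A}=\sum_{i\in A}\varepsilon_i\xx_i$ and $\1_A=\sum_{i\in A}\xx_i$. The canonical image of $x$ in $\X^{**}$ is $\widehat x$. A set of functionals is \emph{$r$-norming} if $r\|x\|\le\sup|x^*(x)|$ for all $x$, where $x^*$ ranges over the unit ball of its span. All ultrafilters are free ultrafilters on $\N$. Results from \cite{BL2,Chu} are numbered as in their arXiv versions.

\section{Separation along ultrafilters}\label{sec:sep}

In this section $\B$ is any system, and no weight is involved. For $S\subset\N$, set
\[
\varphi(S):=\sup\{\|x\|:x\in\X_S,\ \|x\|_\infty\le1\}=\sup_{\|x^*\|\le1}\sum_{i\in S}|x^*(\xx_i)|\in[0,\infty].
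\]
The function $\varphi$ is monotone and subadditive, and $\varphi(S)$ is the supremum of $\varphi(E)$ over the finite sets $E\subset S$. For such sets, $\varphi(E)=\max_{\varepsilon\in\EE_E}\|\1_{\varepsilon,E}\|$. Also, $\varphi(\N)<\infty$ if and only if $\B$ is equivalent to the unit vector basis of $\cz$.

\begin{definition}\label{def:negl}
Let $\U$ be an ultrafilter. A functional $x^*\in\X^*$ is \emph{$\U$-negligible} if for all $R,\delta>0$ there is $S\in\U$ such that
\[
\sum_{i\in E}|x^*(\xx_i)|\le\delta\qquad\text{for every finite $E\subset S$ with $\varphi(E)\le R$.}
\]
We denote the set of these functionals by $\Y_\U$, and put
\[
\|x\|_\U:=\sup\{|x^*(x)|:x^*\in\Y_\U,\ \|x^*\|\le1\}.
\]
The \emph{separation constant} $M_\U\in[1,\infty]$ is the least constant such that $\|x\|\le M_\U\|x\|_\U$ for all $x\in\X$.
\end{definition}

\begin{lemma}\label{lem:ratio}
Let $x^*,y^*\in\X^*$, and suppose that $S_0:=\{i:|x^*(\xx_i)|\le|y^*(\xx_i)|\}$ belongs to $\U$. Then $x^*-cy^*\in\Y_\U$ for some scalar $c$ with $|c|\le1$.
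\end{lemma}

\begin{proof}
For $i\in S_0$ write $x^*(\xx_i)=c_iy^*(\xx_i)$ with $|c_i|\le1$, and let $c:=\lim_\U c_i$. Given $\eta>0$, the set $S:=\{i\in S_0:|c_i-c|\le\eta\}$ is in $\U$. If $E\subset S$ is finite and $\varphi(E)\le R$, then
\[
\sum_{i\in E}|(x^*-cy^*)(\xx_i)|\le\eta\sum_{i\in E}|y^*(\xx_i)|\le\eta R\|y^*\| .
\]
As $\eta$ is arbitrary, $x^*-cy^*$ is $\U$-negligible.
\end{proof}

\begin{proposition}\label{prop:sep}
Let $\B$ be a system and $\U$ an ultrafilter. The following hold:
\begin{enumerate}[\upshape(i)]
\item $\Y_\U$ is a closed subspace of $\X^*$ of codimension at most one, and it contains $\B^*$.
\item If $\B$ is a basis, then $M_\U<\infty$. More precisely, either $\Y_\U=\X^*$ and $M_\U=1$, or $\Y_\U=\ker x^{**}$ for a norm one $x^{**}\in\X^{**}\setminus\widehat\X$, and
\[
M_\U\le1+\dist(x^{**},\widehat\X)^{-1}.
\]
\item If $\B^*$ is $r$-norming, then $M_\U\le r^{-1}$. In particular, if $\B$ is a Schauder basis, $M_\U$ does not exceed its basis constant.
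\end{enumerate}
\end{proposition}

\begin{proof}
Since $\U$ is stable under finite intersections, $\Y_\U$ is a subspace. It is closed because $\sum_{i\in E}|(x^*-y^*)(\xx_i)|\le\varphi(E)\|x^*-y^*\|$, and it contains $\xx_j^*$ because $\N\setminus\{j\}\in\U$. Given any two functionals, Lemma~\ref{lem:ratio} applies to them in one order or the other, as $\U$ is an ultrafilter. Hence any two functionals are linearly dependent modulo $\Y_\U$. This proves (i), and (iii) follows from the inclusion $\B^*\subset\Y_\U$.

Part (ii) is now the classical fact that a total closed hyperplane is norming. Suppose that $\Y_\U=\ker x^{**}$ with $\|x^{**}\|=1$. Since $x^{**}$ vanishes on $\B^*$, totality gives $d:=\dist(x^{**},\widehat\X)>0$. For $x\in\X$ and $c\in\KK$ we have $|c|d\le\|\widehat x-cx^{**}\|$, so
\[
\|x\|\le\|\widehat x-cx^{**}\|+|c|\le(1+d^{-1})\|\widehat x-cx^{**}\| .
\]
By the Hahn--Banach theorem, $\inf_c\|\widehat x-cx^{**}\|=\|x\|_\U$.
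\end{proof}

If we are free to choose the signs of a distant block, we can separate it with constant close to $1$, up to an error the size of a single term. This plays the role of the alternating sums in \cite[Lemmas 2.5 and 2.6]{BL2}. Set
\[
\beta_\U:=\sup_{\|x^*\|\le1}\lim_\U|x^*(\xx_i)|\le\lambda .
\]

\begin{lemma}\label{lem:signs}
Let $\F\subset\X$ be a finite dimensional subspace and $R,\delta>0$. There is $S\in\U$ such that, for each finite $E\subset S$ with $\varphi(E)\le R$, some $\varepsilon\in\EE_E$ satisfies
\[
\|y\|\le(1+\delta)\big(\|y+b\1_{\varepsilon,E}\|+|b|(\beta_\U+\delta)\big),\qquad\forall y\in\F,\ \forall b\in\KK .
\]
\end{lemma}

\begin{proof}
Take a finite nonempty subset $H$ of the unit ball of $\X^*$ such that $\|y\|\le(1+\delta)\max_{x^*\in H}|x^*(y)|$ for all $y\in\F$. As $H$ is finite, one functional $y^*\in H$ attains $\max_{x^*\in H}|x^*(\xx_i)|$ for all $i$ in a member of $\U$. By Lemma~\ref{lem:ratio}, each $x^*\in H$ has the form $cy^*+r^*$ with $|c|\le1$ and $r^*\in\Y_\U$. Choose $S\in\U$ so that $|y^*(\xx_i)|\le\beta_\U+\delta/2$ on $S$, and so that $\sum_{i\in E}|r^*(\xx_i)|\le\delta/2$ for each of these finitely many $r^*$ and each $E$ as in the statement.

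Given $E$, choose the signs one at a time, making $\varepsilon_iy^*(\xx_i)$ point opposite to the sum of the preceding terms whenever that sum is nonzero. Then $|y^*(\1_{\varepsilon,E})|\le\beta_\U+\delta/2$. Hence $|x^*(\1_{\varepsilon,E})|\le\beta_\U+\delta$ for every $x^*\in H$, and the result follows from the choice of $H$.
\end{proof}

\section{Weak semi-greedy bases for arbitrary weights}\label{sec:main}

Following \cite{Chu}, a \emph{weight on sets} is any function $\omega:\N^{<\infty}\to[0,\infty]$ that vanishes at the empty set and nowhere else. For finite sets $A,B$, we write
\[
B\preceq A\quad\text{if}\quad\omega(B\setminus A)\le\omega(A\setminus B).
\]
Note that $B\preceq A$ and $A\subset B$ together force $A=B$. A sequence $\w$ of positive numbers defines the weight $\omega(A)=w(A)$, and then $B\preceq A$ just means $w(B)\le w(A)$. Thus the next definition contains those of \cite{BL2,Chu,DKTW}.

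\begin{definition}\label{def:main}
Let $\B$ be a system, $\omega$ a weight on sets, $C\ge1$ and $0<s\le1$.
\begin{itemize}
\item $\B$ is \emph{$C$-$\omega$-almost greedy} if $\|x-P_A(x)\|\le C\|x-P_B(x)\|$ whenever $x\in\X$, $A\in\G(x,1)$ and $B\preceq A$.
\item $\B$ is \emph{$C$-$s$-$\omega$-semi-greedy} if for every $x\in\X$ and $m\in\N$ there is $A\in\G(x,m,s)$ such that
\begin{equation}\label{eq:sg}
\dist(x,\X_A)\le C\|x-z\|,\qquad\forall B\preceq A,\ \forall z\in\X_B .
\end{equation}
The family of such sets $A$ is denoted by $\GS(x,m,s)$. We call $\B$ \emph{weak $\omega$-semi-greedy} if this holds for some $C$ and $s$.
\item $\B$ is \emph{$C$-$\omega$-superdemocratic} if $\|\1_{\varepsilon,B}\|\le C\|\1_{\varepsilon',A}\|$ whenever $\omega(B)\le\omega(A)$, $\varepsilon\in\EE_B$ and $\varepsilon'\in\EE_A$.
\end{itemize}
\end{definition}

Recall also that $\B$ is \emph{truncation quasi-greedy} with constant $C$ if we have $\min_{i\in A}|\xx_i^*(x)|\,\|\1_{\varepsilon,A}\|\le C\|x\|$ whenever $A$ is a nonempty greedy set for $x$ and $\varepsilon$ consists of the signs of the coefficients of $x$ on $A$.

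We will force the choice of a weak greedy set through the following observation. If $E$ is finite and disjoint from $\supp(g)$, and $\|g\|_\infty<sb$, then
\begin{equation}\label{eq:unique}
\G(g+b\1_{\varepsilon,E},|E|,s)=\{E\},\qquad\forall\varepsilon\in\EE_E .
\end{equation}

\begin{definition}
An ultrafilter $\U$ is \emph{adapted} to $\omega$ if for all $S\in\U$ and $A\in\N^{<\infty}$ there is a finite set $E\subset S$ with $\omega(E)\ge\omega(A)$.
\end{definition}

For a sequence $\w$, this says that $w(S)=\infty$ for all $S\in\U$. Indeed, if $\U$ is adapted, every tail of $S$ has measure at least $w_1$, and the converse is clear. If $\w\notin\ell_1$, such ultrafilters exist: extend the filter of complements of the sets of finite measure.

\begin{lemma}\label{lem:adapted}
Let $\B$ be a $C$-$s$-$\omega$-semi-greedy system. The following hold:
\begin{enumerate}[\upshape(i)]
\item For each nonempty finite set $A$,
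\[
R_A:=\sup\{\varphi(E):E\in\N^{<\infty},\ E\cap A=\emptyset,\ \omega(E)\le\omega(A)\}<\infty .
\]
\item If $\varphi(\N)=\infty$, there is an ultrafilter adapted to $\omega$.
\item If $\omega$ is given by a sequence $\w$ and $\lim_\U w_i=0$, then $\beta_\U=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $E$ as in (i) and $\varepsilon\in\EE_E$, let $x:=\1_{\varepsilon,E}+2s^{-1}\1_A$. By \eqref{eq:unique}, and \eqref{eq:sg} with $z=P_E(x)$, there is $v\in\X_A$ with $\|\1_{\varepsilon,E}+v\|\le2Cs^{-1}\|\1_A\|$. Applying $\mathrm{Id}-P_A$ gives $R_A\le2Cs^{-1}\|\mathrm{Id}-P_A\|\|\1_A\|$.

To prove (ii), note that the sets $S$ with $\varphi(S)<\infty$ form a proper ideal containing the finite sets. Let $\U$ be an ultrafilter containing their complements. If $S\in\U$ and $A$ is finite and nonempty, then $\varphi(S\setminus A)=\infty$. So there is a finite $E\subset S\setminus A$ with $\varphi(E)>R_A$, and necessarily $\omega(E)>\omega(A)$.

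For (iii), suppose that $\|x^*\|\le1$ and $\lim_\U|x^*(\xx_i)|>c>0$. For each $n$ we can pick a set $E$ of $n$ indices $i>1$ with $|x^*(\xx_i)|>c$ and $w_i\le w_1/n$. Then $nc\le\varphi(E)\le R_{\{1\}}$, which fails for large $n$.
\end{proof}

The next lemma is \cite[Lemma 3.21]{BL2}. We include its proof, which makes no use of the weight.

\begin{lemma}\label{lem:set}
Let $\B$ be a $C$-$s$-$\omega$-semi-greedy system, $x\in\X_\N$, and $A$ a nonempty set on which $|\xx_i^*(x)|\ge1$. There is $D\in\GS(x,|D|,s)$ such that $A\subset D$ and $|\xx_j^*(x)|\ge s^2$ for all $j\in D$.
\end{lemma}

\begin{proof}
Set $D_0:=\emptyset$ and choose $D_m\in\GS(x,m,s)$ for each $m\in\N$. When $m\ge|\supp(x)|$, the set $D_m$ contains $\supp(x)$. Let $m$ be the first index with $A\subset D_m$. Since $D_{m-1}$ misses a point of $A$, we have $|\xx_j^*(x)|\ge s$ on $D_{m-1}$. If $D_m$ misses a point of $D_{m-1}$, it follows that $|\xx_j^*(x)|\ge s^2$ on $D_m$. Otherwise, $D_m$ consists of $D_{m-1}$ and one point of $A$. In both cases $D:=D_m$ works.
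\end{proof}

Until the end of Proposition~\ref{prop:semi}, we fix a $C$-$s$-$\omega$-semi-greedy system $\B$ and an ultrafilter $\U$ adapted to $\omega$. We measure the cost of adding a distant block of a given weight as follows.

\begin{definition}
For $0<\rho\le\infty$, let $\psi(\rho)\in[0,\infty]$ be the infimum of the numbers $L>0$ for which there is $R>0$ with the following property: every $S\in\U$ contains a finite set $E$ such that
\[
\omega(E)\ge\rho,\qquad\varphi(E)\le R,\qquad\min_{\varepsilon\in\EE_E}\|\1_{\varepsilon,E}\|\le L .
\]
\end{definition}

\begin{lemma}\label{lem:upper}
Let $f\in\X$, let $A$ be a nonempty finite set, and put $a:=\min_{i\in A}|\xx_i^*(f)|$. The following hold:
\begin{enumerate}[\upshape(i)]
\item $\psi(\omega(A))$ is finite, and $a\,\psi(\omega(A))\le2(Cs^{-2}+\lambda\lambda')\|f\|$.
\item Suppose that $\omega$ is given by a sequence $\w$ with $\lim_\U w_i=0$. If $k\in\N$ and $0<\rho<kw(A)$, then $\psi(\rho)$ is finite, and $a\,\psi(\rho)\le2kCs^{-2}\|f\|$.
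\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to prove the inequalities for $f\in\X_\N$ and $a=1$. Finiteness then follows by taking $f=\1_A$, and the general case by homogeneity and density. Fix $L>2Cs^{-2}\|f\|+\beta_\U$. We claim that there is $S_0\in\U$, disjoint from $A$, such that
\begin{equation}\label{eq:claim}
\min_{\varepsilon\in\EE_E}\|\1_{\varepsilon,E}\|\le L\qquad\text{for every finite $E\subset S_0$ with $\omega(E)\le\omega(A)$.}
\end{equation}
Choose $0<\theta<s^2$ and $\delta>0$ so that
\[
(2+\delta)C\theta^{-1}\|f\|+(1+\delta)(\beta_\U+\delta)\le L .
\]
Apply Lemma~\ref{lem:signs} to $\F:=\X_{\supp(f)}$, $R_A+\lambda$ and $\delta$, and let $S_0$ be the resulting set with $\supp(f)$ removed. If $E$ is as in \eqref{eq:claim}, then $\varphi(E)\le R_A$. Let $h:=\1_{\varepsilon,E}$, with the signs given by that lemma.

Lemma~\ref{lem:set}, applied to $x:=f+\theta h$, gives $D\in\GS(x,|D|,s)$ containing $A$. Since $\theta<s^2$, we have $D\subset\supp(f)$. The set $B:=E\cup(D\setminus A)$ satisfies $B\setminus D=E$ and $D\setminus B=A$, so $B\preceq D$. Using \eqref{eq:sg} with $z=\theta h$, we find $u\in\X_D\subset\F$ such that $\|f-u+\theta h\|\le C\|f\|$. By the choice of signs,
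\[
\theta\|h\|\le C\|f\|+\|f-u\|\le(2+\delta)C\|f\|+(1+\delta)\theta(\beta_\U+\delta)\le\theta L,
\]
which proves \eqref{eq:claim}.

To prove (i), fix $S\in\U$. Among the finite sets $E\subset S\cap S_0$ with $\omega(E)\ge\omega(A)$, pick one that is minimal for inclusion. It is nonempty, and removing one of its points leaves a set of weight less than $\omega(A)$. Hence $\varphi(E)\le R_A+\lambda$ and, by \eqref{eq:claim}, $\min_\varepsilon\|\1_{\varepsilon,E}\|\le L+\lambda$. It follows that
\[
\psi(\omega(A))\le2Cs^{-2}\|f\|+\beta_\U+\lambda ,
\]
and we conclude using $\beta_\U\le\lambda$ and $1\le\lambda'\|f\|$.

In (ii) we have $\beta_\U=0$ by Lemma~\ref{lem:adapted}. Given $S\in\U$, the set
\[
\{i\in S\cap S_0:w_i\le w(A)-\rho/k\}
\]
is in $\U$, so it has infinite measure. Thus it contains disjoint finite sets $E_1,\dots,E_k$ with $\rho/k\le w(E_j)\le w(A)$. Their union $E$ satisfies $w(E)\ge\rho$, $\varphi(E)\le kR_A$ and $\min_\varepsilon\|\1_{\varepsilon,E}\|\le kL$. Hence $\psi(\rho)\le kL$, and (ii) follows.
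\end{proof}

The following lemma is where the Chebyshev correction is discarded.

\begin{lemma}\label{lem:lower}
Let $0<\rho\le\infty$ with $\psi(\rho)<\infty$, and let $B$ be a finite set with $\omega(B)\le\rho$. Then
\[
\|g\|_\U\le C\big(\|g-z\|+s^{-1}\psi(\rho)\|g\|_\infty\big),\qquad\forall g\in\X,\ \forall z\in\X_B .
\]
\end{lemma}

\begin{proof}
Both sides are continuous in $g$, so we may assume that $g\in\X_\N$. Fix $L>\psi(\rho)$, with a corresponding $R$ from the definition of $\psi$. Fix also $b>s^{-1}\|g\|_\infty$, and set
\[
\Gamma:=C(\|g-z\|+bL).
\]
Let $x^*\in\Y_\U$ with $\|x^*\|\le1$, and let $\delta>0$. Take $S\in\U$ as in Definition~\ref{def:negl} for $x^*$, $R$ and $\delta$; we may assume that it is disjoint from $B\cup\supp(g)$. Choose a finite $E\subset S$ and $\varepsilon\in\EE_E$ with $\omega(E)\ge\rho$, $\varphi(E)\le R$ and $\|\1_{\varepsilon,E}\|\le L$.

We have $B\preceq E$. By \eqref{eq:unique} and \eqref{eq:sg}, applied to $g+b\1_{\varepsilon,E}$, there is $v\in\X_E$ such that
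\[
\|g+v\|\le C\|g+b\1_{\varepsilon,E}-z\|\le\Gamma .
\]
As $g$ and $v$ are disjointly supported, $\|v\|_\infty\le\lambda'\Gamma$. Therefore
\[
|x^*(g)|\le\|g+v\|+\|v\|_\infty\sum_{i\in E}|x^*(\xx_i)|\le(1+\lambda'\delta)\Gamma .
\]
Since $\Gamma$ depends on neither $\delta$ nor $x^*$, we get $\|g\|_\U\le\Gamma$. Now let $L\to\psi(\rho)$ and $b\to s^{-1}\|g\|_\infty$.
\end{proof}

We will use the truncation operator of \cite{DKK}. If $f\in\X$, $b\ge0$ and the set $D=\{i:|\xx_i^*(f)|>b\}$ is finite, put
\[
T_b(f):=f-\sum_{i\in D}\Big(1-\frac{b}{|\xx_i^*(f)|}\Big)\xx_i^*(f)\xx_i .
\]
Then $f-T_b(f)\in\X_D$ and $\|T_b(f)\|_\infty\le b$.

\begin{proposition}\label{prop:semi}
Let $L:=2s^{-1}(Cs^{-2}+\lambda\lambda')$, and let $A,B$ be finite sets with $\omega(B)\le\omega(A)$. The following hold:
\begin{enumerate}[\upshape(i)]
\item If $A\in\G(x,t)$, $A\cap B=\emptyset$ and $y\in\X_B$, then
\[
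\|x-P_A(x)\|_\U\le C(1+4t^{-1}L)\|x-y\| .
\]
\item If $|\xx_i^*(f)|\ge1$ for all $i\in A$ and $\varepsilon\in\EE_B$, then $\|\1_{\varepsilon,B}\|_\U\le CL\|f\|$.
\end{enumerate}
If $\omega$ is given by a sequence $\w$ with $\lim_\U w_i=0$, the two constants can be replaced by $C(1+6Ct^{-1}s^{-3})$ and $4C^2s^{-3}$ respectively.
\end{proposition}

\begin{proof}
If $A$ is empty, so is $B$, and both claims are trivial. Assume that $A\ne\emptyset$. Lemma~\ref{lem:lower} with $g=z=v$ gives
\begin{equation}\label{eq:blocks}
\|v\|_\U\le Cs^{-1}\psi(\omega(A))\|v\|_\infty,\qquad\forall v\in\X_A\cup\X_B .
\end{equation}
Together with Lemma~\ref{lem:upper}(i), this proves (ii). For the alternative constant, use instead Lemma~\ref{lem:upper}(ii) with $k=2$ and $\rho=w(A)$.

To prove (i), set
\[
f:=x-y,\qquad g:=x-P_A(x),\qquad a:=\min_{i\in A}|\xx_i^*(x)|=\min_{i\in A}|\xx_i^*(f)|,\qquad b:=t^{-1}a .
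\]
Then $\|g\|_\infty\le b$, and $D:=\{i:|\xx_i^*(f)|>b\}$ is contained in $A\cup B$. Let $u:=T_b(f)$. If $D\ne\emptyset$, apply Lemma~\ref{lem:lower} to $u$ with $z=u-f\in\X_D$, and Lemma~\ref{lem:upper}(i) to $f$ and $D$, to get
\[
\|u\|_\U\le C\big(\|f\|+s^{-1}b\,\psi(\omega(D))\big)\le C(1+L)\|f\| .
\]
If $D=\emptyset$, then $u=f$ and the final bound is trivial.

Next, $g-u=(y-P_A(x))+(f-u)$ belongs to $\X_{A\cup B}$. Write $g-u=v_A+v_B$ with $v_A\in\X_A$ and $v_B\in\X_B$. We have $\|v_B\|_\infty\le2b$ and, as the coefficients of $g$ vanish on $A$, $\|v_A\|_\infty\le b$. By \eqref{eq:blocks} and Lemma~\ref{lem:upper}(i),
\[
\|g-u\|_\U\le3Cs^{-1}t^{-1}a\,\psi(\omega(A))\le3Ct^{-1}L\|f\| .
\]
Adding the two estimates gives (i).

Finally, suppose that $\lim_\U w_i=0$. Apply Lemma~\ref{lem:lower} to $g$ with $z=y-P_A(x)\in\X_{A\cup B}$ and $\rho=2w(A)$, and then Lemma~\ref{lem:upper}(ii) with $k=3$. Since $g-z=f$,
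\[
\|g\|_\U\le C\big(\|f\|+s^{-1}t^{-1}a\,\psi(2w(A))\big)\le C(1+6Ct^{-1}s^{-3})\|f\| .\qedhere
\]
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $\omega$ be any weight on sets, and let $\B$ be a $C$-$s$-$\omega$-semi-greedy Markushevich basis for $\X$. There are finite constants $K_1(t)$, $0<t\le1$, and $K_2$ such that the following hold for all finite sets $A,B$ with $\omega(B)\le\omega(A)$:
\begin{enumerate}[\upshape(i)]
\item If $x\in\X$, $A\in\G(x,t)$, $A\cap B=\emptyset$ and $y\in\X_B$, then
\[
\|x-P_A(x)\|\le K_1(t)\|x-y\| .
\]
\item If $f\in\X$, $|\xx_i^*(f)|\ge1$ for all $i\in A$, and $\varepsilon\in\EE_B$, then
\[
\|\1_{\varepsilon,B}\|\le K_2\|f\| .
\]
\end{enumerate}
Consequently, $\B$ is $\omega$-almost greedy with constant $K_1(1)$, and it is $\omega$-superdemocratic and truncation quasi-greedy with constant $K_2$.

If $\U$ is adapted to $\omega$ and $M:=M_\U$, one can take
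\[
K_1(t)=MC\big(1+8t^{-1}s^{-1}(Cs^{-2}+\lambda\lambda')\big),\qquad K_2=2MCs^{-1}(Cs^{-2}+\lambda\lambda').
\]
If moreover $\omega$ is given by a sequence $\w$ with $\lim_\U w_i=0$, which is automatic when $\w\in\cz\setminus\ell_1$, one can take
\begin{equation}\label{eq:c0const}
K_1(t)=MC(1+6Ct^{-1}s^{-3}),\qquad K_2=4MC^2s^{-3}.
\end{equation}
\end{theorem}

\begin{proof}
If there is an adapted ultrafilter $\U$, then $M_\U<\infty$ by Proposition~\ref{prop:sep}, and (i) and (ii) follow from Proposition~\ref{prop:semi} with the stated constants.

Otherwise, $\varphi(\N)<\infty$ by Lemma~\ref{lem:adapted}, so $\|x\|\le\varphi(\N)\|x\|_\infty$ for all $x\in\X$. Assuming, as we may, that $A\ne\emptyset$, we have $\|x-P_A(x)\|_\infty\le t^{-1}\lambda'\|x-y\|$ in (i) and $1\le\lambda'\|f\|$ in (ii). So $K_2=\lambda'\varphi(\N)$ and $K_1(t)=t^{-1}K_2$ work.

Superdemocracy is (ii) with $f=\1_{\varepsilon',A}$, and truncation quasi-greediness follows from (ii) with $B=A$. To get almost greediness we argue as in \cite[Lemma 3.9]{BL2}. Let $A\in\G(x,1)$ and $B\preceq A$, and put $x':=x-P_{A\cap B}(x)$. Then $A\setminus B\in\G(x',1)$ and $\omega(B\setminus A)\le\omega(A\setminus B)$. By (i),
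\[
\|x-P_A(x)\|=\|x'-P_{A\setminus B}(x')\|\le K_1(1)\|x'-P_{B\setminus A}(x')\|=K_1(1)\|x-P_B(x)\| .\qedhere
\]
\end{proof}

\begin{remark}
The constants in \eqref{eq:c0const} are those of \cite[Theorem 3.23]{BL2}, with $M_\U$ in place of the separation constant whose existence is assumed there. (The disjointness in (i) is not stated in that theorem, but its proof uses it.) If $\B^*$ is $r$-norming, both constants are at most $r^{-1}$.

Our general bound also recovers that of \cite[Theorem 3.22]{BL2}, up to an absolute factor. That theorem uses a subsequence $(\xx_{i_k})_k$ with $\inf_kw_{i_k}>0$ and a constant $M'$ such that, for each $x$, we have $\|x\|\le M'\|x+v\|$ for all $v$ in the span of some tail of the subsequence. By the Hahn--Banach theorem, some $x^*$ of norm at most $M'$ vanishes on that tail and satisfies $x^*(x)=\|x\|$. Hence every ultrafilter $\U$ containing $\{i_k:k\in\N\}$ is adapted and has $M_\U\le M'$.
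\end{remark}

\begin{corollary}\label{cor:equiv}
Let $\B$ be a basis and $\omega$ a weight on sets. The following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $\B$ is weak $\omega$-semi-greedy.
\item For every $0<t\le1$ there is $C$ such that \eqref{eq:sg} holds for all $x\in\X$ and all $A\in\G(x,t)$.
\item $\B$ is $\omega$-almost greedy.
\item $\B$ is quasi-greedy and $\omega$-superdemocratic.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (ii) implies (i), and (i) implies (iii) and (iv) by Theorem~\ref{thm:main}. The rest is the truncation argument of \cite[Theorem 3.2]{DKK} (see also \cite[Theorem 4.6]{Chu}), which we give for completeness.

Under either (iii) or (iv), there is $K$ such that $\|x-P_A(x)\|\le K\|x\|$ for $A\in\G(x,1)$, and $\varphi(B)\le K\|\1_{\varepsilon,A}\|$ for disjoint $A,B$ with $\omega(B)\le\omega(A)$. In case (iii), the latter is obtained by testing on $\1_{\varepsilon',B}+\1_{\varepsilon,A}$. For $b>0$ we have
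\[
T_b(f)=\int_0^1\big(f-P_{\{i:\,\tau|\xx_i^*(f)|>b\}}(f)\big)\,d\tau,
\]
so $\|T_b(f)\|\le K\|f\|$.

Let $A\in\G(x,t)$, $B\preceq A$, $z\in\X_B$ and $f:=x-z$. We may assume that $A\setminus B\neq\emptyset$, as otherwise $A=B$. We may also assume that $a:=\min_{i\in A}|\xx_i^*(x)|>0$, as otherwise $x\in\X_A$. The coefficients of $T_a(f)$ have modulus $a$ on $A\setminus B$, so this set is greedy for $T_a(f)$. Therefore
\[
a\,\varphi(B\setminus A)\le K\|P_{A\setminus B}(T_a(f))\|\le K^2(K+1)\|f\| .
\]
With $b:=t^{-1}a$, the vector $v:=x-T_b(f)$ lies in $\X_{A\cup B}$, and its coefficients on $B\setminus A$ have modulus at most $2b$. Hence
\[
\dist(x,\X_A)\le\|T_b(f)+P_{B\setminus A}(v)\|\le\big(K+2t^{-1}K^2(K+1)\big)\|f\| .\qedhere
\]
\end{proof}

The first part of the next corollary answers \cite[Question 3]{BL2}. The second is the semi-greedy counterpart of \cite[Corollary 2.11]{Chu}.

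\begin{corollary}
Let $\B$ be a basis and $0<s\le1$.
\begin{enumerate}[\upshape(i)]
\item If $\w$ and $\w'$ are sequences with $0<\inf_iw_i/w_i'\le\sup_iw_i/w_i'<\infty$, then $\B$ is $s$-$\w$-semi-greedy if and only if it is $s$-$\w'$-semi-greedy.
\item $\B$ is quasi-greedy if and only if it is $s$-$\omega$-semi-greedy for some weight on sets $\omega$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Corollary~\ref{cor:equiv}, (i) reduces to the known invariance of superdemocracy under equivalent weights \cite{BDKOW}, which can be seen as follows. There is $k\in\N$ such that $w'(B)\le w'(A)$ implies $w(B)\le kw(A)$. Remove from $B$ a maximal subset of $\w$-measure at most $w(A)$, together with one more point if any is left. After at most $k$ such steps $B$ is exhausted. Thus a $K$-$\w$-superdemocratic basis is $k(K+\lambda\lambda')$-$\w'$-superdemocratic.

For (ii), if $\B$ is quasi-greedy with constant $K$, convexity gives
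\[
\varphi(A)\le4\max_{D\subset A}\|\1_{\varepsilon,D}\|\le4K\|\1_{\varepsilon,A}\|,\qquad\forall A\in\N^{<\infty},\ \forall\varepsilon\in\EE_A .
\]
So $\B$ is superdemocratic for the weight $\omega=\varphi$. Both implications now follow from Corollary~\ref{cor:equiv}.
\end{proof}

By a theorem of Berasategui \cite{Ber}, the dual basis of a quasi-greedy Markushevich basis is norming. In view of Theorem~\ref{thm:main}, the norming hypothesis of \cite{BL2} is therefore always satisfied, a posteriori, by weak weight-semi-greedy bases.

\section{Weak weight-almost semi-greedy bases}\label{sec:asg}

Let $\w$ be a sequence of positive numbers. As in \cite[Definition 4.1]{BL2}, $\B$ is \emph{$C$-$s$-$\w$-almost semi-greedy} if it meets the second condition of Definition~\ref{def:main} with \eqref{eq:sg} required only for $z=P_B(x)$. Such bases need not be quasi-greedy, but they are $\w$-superdemocratic and truncation quasi-greedy \cite[Proposition 4.2 and Section 7]{BL2}. For $\w\in\cz\setminus\ell_1$ that proof yields no estimates, and \cite[Question 2]{BL2} asks for them.

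\begin{proposition}\label{prop:asg}
Let $\w\in\cz\setminus\ell_1$, let $\U$ be an ultrafilter whose members all have infinite $\w$-measure, and let $\B$ be a $C$-$s$-$\w$-almost semi-greedy basis. Then Theorem~\ref{thm:main}(ii) holds with $K_2=4M_\U C^2s^{-3}$. In particular, $\B$ is $\w$-superdemocratic and truncation quasi-greedy with this constant.
\end{proposition}

\begin{proof}
We check that the proof of Proposition~\ref{prop:semi}(ii) uses \eqref{eq:sg} only for projections. In Lemma~\ref{lem:adapted} we took $z=P_E(x)$, and Lemma~\ref{lem:set} does not use the inequality. In Lemma~\ref{lem:upper} we took $z=\theta h=P_E(x)$, and now $E$ itself satisfies $E\preceq D$, because $w(E)\le w(A)\le w(D)$. Lastly, Lemma~\ref{lem:lower} is needed only for $z=g\in\X_B$, and then $z=P_B(g+b\1_{\varepsilon,E})$. We conclude with Proposition~\ref{prop:sep}.
\end{proof}

Example~\ref{ex:sharp} below shows that no bound in terms of $C$, $s$, $\lambda$, $\lambda'$ and $\w$ alone is possible.

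\section{Systems that are not total}\label{sec:nontotal}

Proposition~\ref{prop:semi} does not assume totality, and so it also describes how the main theorem can fail without it. For the cardinality weight, semi-greedy systems that are not total were studied by Berasategui and Bern\'a \cite[Section 5]{BB}, and we claim no novelty in that case.

\begin{theorem}\label{thm:nontotal}
Let $\omega$ be a weight on sets and $\B$ a $C$-$s$-$\omega$-semi-greedy system that is not total. Then $\Z:=\bigcap_i\ker\xx_i^*$ is one dimensional. If $q:\X\to\X/\Z$ is the quotient map, $(q(\xx_i))_{i\in\N}$ is an $\omega$-almost greedy Markushevich basis for $\X/\Z$ with constant
\[
K:=C\big(1+8s^{-1}(Cs^{-2}+\lambda\lambda')\big).
\]
\end{theorem}

\begin{proof}
Since $\B$ is not equivalent to the unit vector basis of $\cz$, Lemma~\ref{lem:adapted} gives an adapted ultrafilter $\U$. Let $x\in\Z$ and $u\in\X_\N$. The set $A:=\supp(u)$ is greedy for $u-x$, and $u-x-P_A(u-x)=-x$. Proposition~\ref{prop:semi}(i) with $B=\emptyset$ gives $\|x\|_\U\le K\|u-x\|$. By density, $\|x\|_\U=0$.

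Thus $\Y_\U\subset\Z^\perp$. As $\Z\ne\{0\}$ and $\Y_\U$ has codimension at most one, $\dim\Z=1$ and $\Y_\U=\Z^\perp$. Hence $\|x\|_\U=\|q(x)\|$ for all $x\in\X$.

The functionals $\xx_i^*$ factor through $q$, and they are total on $\X/\Z$. Let $x,A,B,y$ be as in Proposition~\ref{prop:semi}(i), with $t=1$. Applying that result to $x+z$ and taking the infimum over $z\in\Z$, we get
\[
\|q(x-P_A(x))\|\le K\|q(x-y)\| .
\]
This implies almost greediness, as at the end of the proof of Theorem~\ref{thm:main}.
\end{proof}

\section{Examples}\label{sec:ex}

If $s=\lambda=\lambda'=1$, Theorem~\ref{thm:main} bounds the almost greedy and superdemocracy constants by $17M_\U C^2$. For constant weights, a linear factor involving the separation constant is known to be necessary (see \cite[Example 4.4]{BL1} and \cite[Remark 6.6]{BL2}). We show that the whole product $M_\U C^2$ is necessary, for every bounded nonsummable weight.

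\begin{example}\label{ex:sharp}
Let $\w\in\ell_\infty\setminus\ell_1$, $M\ge2$ and $C\ge3$. There is a $C$-$1$-$\w$-semi-greedy Schauder basis with $\lambda=\lambda'=1$ and $M_\U\le M$ for every $\U$, whose $\w$-almost greedy and $\w$-superdemocracy constants are at least $MC^2/36$.
\end{example}

\begin{proof}
Put $R:=M/2$ and $Q:=C/3$. Multiplying $\w$ by a constant, we may assume that $Q^2w_i\le1$ for all $i$. Choose disjoint finite sets $I,J$ with $w(I)\ge2R$ and $w(I)/2\le w(J)\le w(I)$. Define
\[
p_i:=\begin{cases}1&\text{if }i\in I,\\Q&\text{if }i\notin I,\end{cases}\qquad
q_i:=\begin{cases}Q^2&\text{if }i\in J,\\Q&\text{if }i\notin J,\end{cases}
\]
so that $1\le p_i\le Q\le q_i\le Qp_i$. For $x=(a_i)_i\in\mathtt c_{00}$, set
\[
p(x):=\sum_ip_iw_i|a_i|,\qquad\xi(x):=\sum_iq_iw_ia_i,\qquad\|x\|:=\max\{\|x\|_\infty,R^{-1}p(x),|\xi(x)|\},
\]
and let $\X$ be the completion. The norm is equivalent to $\max\{\|x\|_\infty,\sum_iw_i|a_i|\}$, so the unit vectors form a Schauder basis. Clearly $\lambda=\lambda'=1$.

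If $n\ge\max(I\cup J)$, then $p_i=q_i$ for $i>n$. Hence
\[
|\xi(P_{\{1,\dots,n\}}(x))|\le|\xi(x)|+p(x)\le(1+R)\|x\|,
\]
and $\|P_{\{1,\dots,n\}}\|\le1+R\le M$. It follows that the dual basis is $M^{-1}$-norming, so $M_\U\le M$.

To prove semi-greediness, let $A\in\G(x,1)$, $w(B)\le w(A)$, $z\in\X_B$ and $f:=x-z$. Put $A':=A\setminus B$ and $B':=B\setminus A$, so that $w(B')\le w(A')$. We may assume that $A'\ne\emptyset$. Set
\[
a:=\min_{i\in A}|\xx_i^*(x)|,\qquad u:=P_{B'}(z),\qquad c:=\frac{\xi(u)}{\xi(\1_{A'})},\qquad v:=c\1_{A'} .
\]
Then $z-u+v\in\X_A$, so $\dist(x,\X_A)\le\|f\|+\|u-v\|$. Also, $\xi(u-v)=0$. Since $A$ is greedy,
\begin{equation}\label{eq:excoef}
a\le|\xx_i^*(f)|\quad\forall i\in A',\qquad\qquad|\xx_i^*(u)|\le|\xx_i^*(f)|+a\quad\forall i\in B'.
\end{equation}
Thus $\|u\|_\infty\le2\|f\|_\infty$. As $\xi(\1_{A'})\ge Qw(A')$, we get $|c|\le2Q\|f\|_\infty$. Hence $\|u-v\|_\infty\le2Q\|f\|_\infty$.

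Next, \eqref{eq:excoef} gives $aw(A')\le a\,p(\1_{A'})\le p(P_{A'}(f))$, and
\[
p(u)\le p(P_{B'}(f))+Qaw(A')\le Qp(f),\qquad|\xi(u)|\le Qp(P_{B'}(f))+Q^2aw(A').
\]
The last inequality yields $|c|\le p(P_{B'}(f))/w(A')+Qa$. Since $p(\1_{A'})\le Qw(A')$,
\[
p(v)=|c|\,p(\1_{A'})\le Qp(P_{B'}(f))+Qp(P_{A'}(f))\le Qp(f).
\]
Altogether, $\|u-v\|\le2Q\|f\|$, and $\dist(x,\X_A)\le(1+2Q)\|f\|\le C\|f\|$.

Finally, choosing signs one at a time as in Lemma~\ref{lem:signs}, we find $\varepsilon\in\EE_I$ with $|\xi(\1_{\varepsilon,I})|\le Q\max_{i\in I}w_i\le1$. Then $\|\1_{\varepsilon,I}\|=w(I)/R$, whereas $\|\1_J\|\ge Q^2w(J)$. So
\[
\frac{\|\1_J\|}{\|\1_{\varepsilon,I}\|}\ge\frac{RQ^2}{2}=\frac{MC^2}{36}.
\]
As $w(J)\le w(I)$ and $I$ is a greedy set for $\1_{\varepsilon,I}+\1_J$, this is a lower bound for both constants.
\end{proof}

The situation of Theorem~\ref{thm:nontotal} also occurs for each of these weights. For constant weights, compare \cite[Example 4.5]{BL1}.

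\begin{example}
Let $\w\in\ell_\infty\setminus\ell_1$, and let $(e_i)_i$ be the unit vector basis of $\cz$. The vectors $\xx_i:=(e_i,w_i)$ form a $3$-$1$-$\w$-semi-greedy system for $\X:=\cz\oplus_\infty\KK$ that is neither total nor quasi-greedy.
\end{example}

\begin{proof}
The coordinate functionals of $\cz$ are biorthogonal to $(\xx_i)_i$, and they all vanish at $x_0:=(0,1)$. We have $\|w(E)^{-1}\1_E-x_0\|=w(E)^{-1}$ for finite nonempty $E$. Hence the closed span of the system contains $x_0$, and so it is all of $\X$. Moreover, $E$ is a greedy set for $w(E)^{-1}\1_E-x_0$, and the corresponding projection has norm at least $1$. Letting $w(E)\to\infty$, we see that the system is not quasi-greedy.

If $\xi$ denotes the last coordinate, then $\|x\|=\max\{\|x\|_\infty,|\xi(x)|\}$. The computation in Example~\ref{ex:sharp}, with $Q=1$ and the seminorm $p$ omitted, gives the semi-greedy constant $3$.
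\end{proof}

\section{An open question}

Example~\ref{ex:sharp} concerns the case $s=1$, and we do not know the optimal dependence on $s$. For constant weights, the estimates of \cite[Section 6]{BL2} involve $s^{-2}$. The extra factor $s^{-1}$, both here and in the weighted theorems of \cite{BL2}, comes from Lemma~\ref{lem:set}.

\begin{question}
Can $s^{-3}$ be replaced by $s^{-2}$ in \eqref{eq:c0const}, up to an absolute factor?
\end{question}

\end{document}
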